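\documentclass[final,3p,times]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\overline{\mathbb C}}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\begin{frontmatter}

\title{Ratio and strong asymptotics of Muttalib--Borodin biorthogonal polynomials for general measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider monic polynomials $P_n$, $Q_n$ with $\int P_n(x)Q_m(x^\theta)\,d\mu(x)=h_n\delta_{nm}$, where $\theta>0$ is any real number and $\mu$ is a measure on $[a,b]$, $a\ge0$. We prove the analogues of the theorems of Rakhmanov and Szeg\H{o}. If $\mu'>0$ a.e., both families have ratio asymptotics, the recurrence coefficients converge, and the associated point process obeys a central limit theorem. For every $\mu$, the limit of $h_n/C^n$ exists and is a fixed multiple of $\exp\int\log\mu'\,d\nu$, where $\nu$ and $C$ come from an equilibrium problem. When this limit is positive, both families have strong asymptotics. The hard edge $a=0$ is included. We also treat analytic functions other than $x^\theta$.
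\end{abstract}

\begin{keyword}
Biorthogonal polynomials \sep Muttalib--Borodin ensembles \sep ratio asymptotics \sep Szeg\H{o}'s theorem \sep varying measures.
\MSC 42C05 \sep 30E25 \sep 31A15 \sep 60B20.
\end{keyword}
\end{frontmatter}

\section{Introduction and statement of main results}

L\'opez Garc\'ia \cite{LG} obtained ratio asymptotics for multiple orthogonal polynomials on a starlike set, for weights that are merely positive almost everywhere. His argument develops that of Aptekarev, L\'opez Lagomasino and Rocha \cite{ALR} and has three steps. Division by a polynomial carrying the zeros of an auxiliary function produces ordinary orthogonality with respect to a positive varying measure. Interlacing of zeros controls the ratios of consecutive polynomials. The limits then solve a boundary value problem for an operator $2I-T$, with $T$ built from harmonic measures, and this problem has only one solution. Here we carry this scheme over to polynomials that in general are not multiple orthogonal at all.

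Let $\Delta=[a,b]$, let $\chi$ be continuous and strictly increasing on $\Delta$, and let $\mu$ be a finite positive measure on $\Delta$ with infinite support. We write $\mu'$ for the density of its absolutely continuous part. The determinants
\begin{equation}\label{Dn}
D_n:=\det\Big[\int x^j\chi(x)^k\,d\mu\Big]_{j,k=0}^{n-1}
=\frac1{n!}\int\prod_{i<j}(y_j-y_i)\big(\chi(y_j)-\chi(y_i)\big)\,d\mu(y_1)\cdots d\mu(y_n)
\end{equation}
are positive. Hence there are unique monic polynomials $P_n$, $Q_n$ of degree $n$ such that
\begin{equation}\label{bio}
\int P_n(x)\,Q_m(\chi(x))\,d\mu(x)=h_n\delta_{nm},\qquad h_n=D_{n+1}/D_n.
\end{equation}
After normalization, the integrand in \eqref{Dn} defines a probability law on $\Delta^n$, with expectation $\E_n$. For $\chi(x)=x^\theta$ this is the Muttalib--Borodin ensemble \cite{Mut,Bor}, and the polynomials go back to Konhauser \cite{Kon}. Other functions $\chi$ occur in numerical analysis \cite{LS,LSS} and in random matrix models with an external source \cite{CW}.

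For $\chi(x)=x$ there are two basic theorems on general measures. Rakhmanov's theorem \cite{Rak} gives ratio asymptotics when $\mu'>0$ a.e. Szeg\H{o}'s theorem gives the exact size of $h_n$, and strong asymptotics when $\log\mu'$ is integrable against the arcsine measure; see \cite{Sim}. To our knowledge, the extension of these theorems to \eqref{bio} has been open. For general data the known results are at the level of zero distribution and large deviations; see Lubinsky, Sidi and Stahl \cite{LSS} and Bloom, Levenberg, Totik and Wielonsky \cite{BLTW}. Finer asymptotics have been found for explicit weights \cite{Bor,LS}, and by Riemann--Hilbert methods for analytic potentials \cite{CW,KM,Mol,WZ}. The closest result is due to Charlier \cite{Cha}. He expands $D_n$ and proves central limit theorems for all $\theta>0$, assuming that $a>0$ and that the weight is analytic apart from finitely many Fisher--Hartwig singularities.

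For a real measure $\xi$ on $\Delta$, put
\[
\Pi_\xi(x):=\int\log\big(|x-y|\,|\chi(x)-\chi(y)|\big)\,d\xi(y).
\]
We need a probability measure $\nu$ on $\Delta$ and a constant $C>0$ such that
\begin{equation}\label{EL}
\Pi_\nu(x)=\log C,\qquad x\in\Delta.
\end{equation}
There is at most one such pair, because the logarithmic energy is positive definite on measures of total mass zero. Let $\omega$ be the arcsine measure of $\Delta$. We work under either of the following hypotheses.
\begin{itemize}
\item[(A)] $\chi(x)=x^\theta$, where $\theta>0$ and $0\le a<b$.
\item[(B)] $\chi$ is real analytic on $\Delta$ with $\chi'>0$, and \eqref{EL} has a solution with $\nu\ge c\,\omega$ for some $c\in(0,1]$.
\end{itemize}
In case (A) a solution of \eqref{EL} always exists (Proposition \ref{propnu}). Case (B) includes $\chi(x)=\log x$ with $a>0$ (Remark \ref{rmklog}), and so, after a change of variable, $\chi(x)=e^x$. Let
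\[
F(z):=\exp\int\log(z-x)\,d\nu(x),\qquad G(w):=\exp\int\log(w-\chi(x))\,d\nu(x).
\]
Write the inverse of $F$ near infinity, and the recurrence relation of the polynomials $P_n$, as
\begin{equation}\label{rec}
J(s)=s+\sum_{i\ge0}\beta_is^{-i},\qquad\qquad xP_j=\sum_{k\le j+1}H_{jk}P_k .
\end{equation}
In case (A) it is known that $J(s)=(s+c_0)(1+c_1/s)^{1/\theta}$ for suitable constants $c_0,c_1$ \cite{CR,Cha}. We shall not use this formula.

\begin{theo}\label{thratio}
Assume {\rm(A)} or {\rm(B)}, and let $\mu'>0$ a.e.\ on $\Delta$. Then
\[
\lim_{n\to\infty}\frac{P_{n+1}(z)}{P_n(z)}=F(z),\qquad
\lim_{n\to\infty}\frac{Q_{n+1}(w)}{Q_n(w)}=G(w),\qquad
\lim_{n\to\infty}\frac{h_{n+1}}{h_n}=C,
\]
locally uniformly for $z\in\mathbb C\setminus\Delta$ and $w\in\mathbb C\setminus\chi(\Delta)$. Moreover, $H_{n,n-i}\to\beta_i$ for each $i\ge0$.
\end{theo}

\begin{theo}\label{thszego}
Assume {\rm(A)} with $\mu$ arbitrary, or {\rm(B)} with $\mu'>0$ a.e. There is a constant $\kappa>0$, depending only on $\Delta$ and $\chi$, such that
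\begin{equation}\label{szego}
\lim_{n\to\infty}\frac{h_n}{C^n}=\kappa\exp\int\log\mu'\,d\nu .
\end{equation}
The right side is read as $0$ when the integral equals $-\infty$. If the integral is finite, then $P_n/F^n$ and $Q_n/G^n$ converge locally uniformly in $\CC\setminus\Delta$ and $\CC\setminus\chi(\Delta)$, respectively. The limits are analytic, have no zeros, and depend on $\mu$ only through $\mu'$.

In case {\rm(B)}, and in case {\rm(A)} with $\theta\le1$, we have $\kappa=2\pi|F(a)F(b)|^{1/2}$.
\end{theo}

\begin{co}\label{co01}
If $\Delta=[0,1]$ and $\chi(x)=x^\theta$ with any $\theta>0$, then \eqref{szego} holds with
\[
C=\theta^{1+\theta}(1+\theta)^{-(1+\theta)^2/\theta},\qquad
\kappa=2\pi\sqrt\theta\,(1+\theta)^{-1-1/\theta}.
\]
\end{co}

On $[0,1]$ the density of $\nu$ behaves like $x^{-1/(1+\theta)}$ at the origin \cite{CR}. Thus the Szeg\H{o} class depends on $\theta$. For example, $\exp(-x^{-\gamma})$ belongs to it exactly when $\gamma<\theta/(1+\theta)$.

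For a function $u$ on $\Delta$, let $X_u:=u(y_1)+\dots+u(y_n)$.

\begin{theo}\label{thclt}
Under the assumptions of Theorem \ref{thratio}, for every real $u\in C^1(\Delta)$,
\[
\lim_{n\to\infty}\big(\log\E_ne^{X_u}-\E_nX_u\big)=\tfrac12\Sigma(u).
\]
Here $\Sigma$ is a continuous quadratic form on $C^1(\Delta)$ that does not depend on $\mu$. For a polynomial $u$ it equals $\sum_{i\ge1}i\,u_iu_{-i}$, where $u(J(s))=\sum u_is^i$. In particular, $X_u-\E_nX_u$ is asymptotically normal with variance $\Sigma(u)$.
\end{theo}

The parts of Theorems \ref{thratio} and \ref{thszego} that concern $Q_n$ and $h_n$ are proved in Section \ref{secQ}. The proofs are completed in Section \ref{secP}, which also contains those of Corollary \ref{co01} and Theorem \ref{thclt}. We do not treat unbounded supports, or functions $\chi$ for which the equilibrium measure has gaps or soft edges.

In case (A), the part played in \cite{LG} by the second star is taken by the branch cut of $x^\theta$. The negative axis appears in a similar role in Kuijlaars' vector equilibrium problem for rational $\theta$ \cite{Kui}. The reduction of strong asymptotics to a fixed point equation is due to Aptekarev \cite{Apt}. Section \ref{secvar} adapts the proof of Rakhmanov's theorem by M\'at\'e, Nevai and Totik \cite{MNT}, along with ideas from the theory of varying measures \cite{Lop,CL,Tot}; see \cite{DY} for recent work on that theory. We give direct proofs because our weights depend on the unknown zeros and have singularities that reach $\Delta$ when $a=0$. The passage from recurrence coefficients to fluctuations follows an idea of Breuer and Duits \cite{BD}.

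\section{The zeros and the equilibrium measure}

Replacing $(\Delta,\chi,\mu)$ by $(\chi(\Delta),\chi^{-1},\chi_*\mu)$ interchanges $P_n$ and $Q_n$ and preserves $h_n$. We call this \emph{duality}. It turns $\theta$ into $1/\theta$, and the case $\theta=1$ is classical. So, until the end of Section \ref{secP}, \emph{in case {\rm(A)} we assume $0<\theta<1$}. The letter $M$ denotes constants independent of $n$ and of the variables.

Let $r=(b-a)/4$, and define $\zeta=\zeta(z)$, $|\zeta|<1$, by $z=(a+b)/2+r(\zeta+1/\zeta)$. We identify functions and measures on $\Delta$ with even ones on the circle $\zeta=e^{i\vartheta}$. Then $\omega$ becomes normalized arc length. The harmonic measure of $\CC\setminus\Delta$ at $z$ is $\omega_z=p_z\omega$, where $p_z$ is continuous, $0<p_z\le2/(1-|\zeta(z)|)$, and $p_\infty=1$. It satisfies
\begin{equation}\label{bal}
\int\log|x-y|\,d\omega_z(y)=\log|(z-x)\zeta(z)|,\qquad x\in\Delta .
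\end{equation}
Put $\Lambda(z):=1+\log^+(1/\dist(z,\Delta))$ and $L(x):=1+\log\frac{b-a}{x-a}$. Using \eqref{bal} for the middle term, we have
\begin{equation}\label{Lam}
\log\frac2{1-|\zeta(z)|}+\int L\,d\omega_z+\int_a^b\frac{dy}{|z-y|}\le M\Lambda(z).
\end{equation}

The next lemma is classical \cite{IN}. We prove it in the manner of \cite{LG}.

\begin{lem}\label{lemzeros}
The polynomials $P_n$ and $Q_n$ have $n$ simple zeros in the interior of $\Delta$ and of $\chi(\Delta)$, respectively. In each family, the zeros of consecutive polynomials interlace strictly.
\end{lem}
\begin{proof}
Let $Y$ be a nontrivial real combination of $Q_n$ and $Q_{n+1}$. The function $Y\circ\chi$ is orthogonal to the polynomials of degree less than $n$, so it changes sign at least $n$ times in $(a,b)$. Taking $Y=Q_n$ locates the zeros. Since $\deg Y\le n+1$, no $Y$ has a multiple real zero. Hence the Wronskian of $Q_n$ and $Q_{n+1}$ has no real zero, which gives the interlacing. Duality gives the claims for $P_n$.
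\end{proof}

Let $x_{n,1},\dots,x_{n,n}$ be the zeros of $R_n:=Q_n\circ\chi$, and define
\[
T_n(x):=\prod_j(x-x_{n,j}),\qquad W_n:=\frac{R_n}{T_n},\qquad K(x,y):=\log\frac{\chi(x)-\chi(y)}{x-y}.
\]
The function $W_n=\exp\sum_jK(\cdot,x_{n,j})$ is positive and continuous on $\Delta$. By \eqref{bio},
\begin{equation}\label{Tn}
\int x^kT_nW_n\,d\mu=0\quad(0\le k<n),\qquad\qquad\int T_n^2W_n\,d\mu=h_n .
\end{equation}
Thus $T_n$ is the ordinary monic orthogonal polynomial of degree $n$ for the measure $W_n\mu$.

We now describe $K$. In case (B) there are $R_0>1$ and real coefficients $K_{ij}$ such that
\begin{equation}\label{Kij}
K=\sum_{i,j\ge0}K_{ij}\cos i\vartheta\cos j\vartheta',\qquad |K_{ij}|\le MR_0^{-i-j}.
\end{equation}
In case (A), let $w\ne0$ and $|\arg w|\ne\pi\theta$. Cauchy's formula in the plane slit along $(-\infty,0]$ gives
\begin{equation}\label{cauchy}
\frac{\theta y^{\theta-1}}{y^\theta-w}=\frac{\mathbf 1_{\{|\arg w|<\pi\theta\}}}{y-w^{1/\theta}}-\int_0^\infty\frac{\tau_w(s)\,ds}{y+s},\qquad
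\tau_w(s):=\frac{\theta\sin\pi\theta}{\pi}\,\frac{w\,s^{\theta-1}}{s^{2\theta}-2ws^\theta\cos\pi\theta+w^2}.
\end{equation}
For $x>0$, let $\sigma_x$ be the measure $\tau_{x^\theta}(-t)\,dt$ on $(-\infty,0)$. It is positive, and it is the image of $\sigma_1$ under $t\mapsto xt$. Letting $y\to\infty$ in \eqref{cauchy} shows that its mass is $1-\theta$. Furthermore,
\begin{equation}\label{Ksigma}
K(x,y)=-\int\log(y-t)\,d\sigma_x(t),\qquad x>0,\quad y\ge0.
\end{equation}
Indeed, both sides have the same derivative in $y$, and both equal $(\theta-1)\log y+o(1)$ as $y\to\infty$.

\begin{prop}\label{propnu}
In case {\rm(A)}, equation \eqref{EL} has a solution. In both cases the function $\log W:=\int K(\cdot,y)\,d\nu(y)$ is continuous on $\Delta$, and there is a probability measure $\lambda$ on $\CC\setminus\Delta$ with
\begin{equation}\label{lambda}
\nu=\int\omega_t\,d\lambda(t),\qquad\int\Lambda\,d\lambda<\infty .
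\end{equation}
\end{prop}
\begin{proof}
\emph{Case} (A). The positive kernel $\mathcal K(x,\cdot):=\int\omega_t\,d\sigma_x(t)$ has mass $1-\theta$. Hence
\[
\nu:=\frac{1+\theta}2\sum_{j\ge0}2^{-j}\,\omega\mathcal K^j
\]
is an absolutely continuous probability measure. With $\lambda_1:=\int\sigma_x\,d\nu(x)$, it satisfies
\begin{equation}\label{fix}
2\nu=(1+\theta)\,\omega+\int\omega_t\,d\lambda_1(t).
\end{equation}
Let $l(x)=\log(b/x)$. For $t<0$ we have $\int l\,d\omega_t\le\log^+(1/|t|)+M$. This follows from \eqref{bal} if $a=0$ and is trivial if $a>0$. By scaling, $\int|\log|t||\,d\sigma_x(t)\le l(x)+M$. Therefore $\mathcal K^jl\le l+jM$. It follows that $l\in L^1(\nu)$ and $\log|t|\in L^1(\lambda_1)$, so \eqref{lambda} holds with $\lambda=\frac{1+\theta}2\delta_\infty+\frac12\lambda_1$.

By \eqref{Ksigma} and the symmetry of $K$, we have $\log W(x)=-\int\log(x-t)\,d\lambda_1(t)$, which is continuous on $\Delta$. By \eqref{fix} and \eqref{bal},
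\[
\Pi_\nu(x)=2\int\log|x-y|\,d\nu(y)+\log W(x)=(1+\theta)\log r+\int\log|\zeta(t)|\,d\lambda_1(t).
\]
This is \eqref{EL}.

\emph{Case} (B). By \eqref{Kij}, $\log W=2\Re\gamma(e^{i\vartheta})$, where $\gamma$ is analytic in $|\zeta|<R_0$ and has real coefficients. We use the expansion
\begin{equation}\label{cheb}
\log|x-y|=\log r-2\sum_{j\ge1}\frac{\cos j\vartheta\cos j\vartheta'}{j}.
\end{equation}
Comparing coefficients in \eqref{EL} gives $d\nu/d\omega=1+\Re\zeta\gamma'(\zeta)$ on $|\zeta|=1$. This density is at least $c$, so we can fix $R\in(1,R_0)$ with
\begin{equation}\label{R}
1+\Re\zeta\gamma'(\zeta)>3c/4,\qquad|\zeta|=R .
\end{equation}
Let $\lambda$ be the measure on the curve $\zeta=e^{i\vartheta}/R$ whose density with respect to $d\vartheta/2\pi$ is the left side of \eqref{R} at $Re^{i\vartheta}$. Sweeping $\lambda$ onto the unit circle multiplies its $j$th Fourier coefficient by $R^{-|j|}$, and so gives $\nu$.
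\end{proof}

\begin{rmk}\label{rmklog}
Let $a>0$ and let $\theta\to0$. The functions $K-\log\theta$ converge uniformly to the kernel for $\chi(x)=\log x$, and $\nu\ge\omega/2$ by \eqref{fix}. Along a weakly convergent subsequence of the measures $\nu$, equation \eqref{EL} shows that their logarithmic potentials, which have $\omega$-mean $\log r$, converge uniformly. The limit measure solves \eqref{EL} for $\log x$, so {\rm(B)} holds.
\end{rmk}

Put $\xi_n:=\sum_j\delta_{x_{n,j}}-n\nu$. By interlacing, $|(\xi_{n+1}-\xi_n)([a,y])|\le1$ for all $y$. The total variation of $K(x,\cdot)$ on $\Delta$ is at most $ML(x)$. This is clear in case (B). In case (A) it holds because $K(x,\cdot)$ is monotone and $K(x,0)=(\theta-1)\log x$. Integration by parts and \eqref{Lam} now give
\begin{equation}\label{step}
\Big|\log\Big|\frac{T_{n+1}(z)}{T_n(z)F(z)}\Big|\Big|\le M\Lambda(z),\qquad\qquad
\Big|\log\frac{W_{n+1}(x)}{W_n(x)W(x)}\Big|\le ML(x).
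\end{equation}

\section{The varying measures $W_n\mu$}\label{secvar}

From now on we assume in case (B) that $\mu'>0$ a.e. Let $f$ be the density of the absolutely continuous part of $\mu$ with respect to $\omega$, so that $f=\pi\sqrt{(x-a)(b-x)}\,\mu'$.

\begin{lem}\label{lemappr}
For all large $n$ there are polynomials $\pi_n$ with $2n-\deg\pi_n\to\infty$ for which the functions $e_n:=\pi_nW_n$ satisfy $e^{-ML}\le e_n\le1$ on $\Delta$. Every subsequence of $\{e_n\}$ has a further subsequence that converges at each point of $\Delta$.
\end{lem}
\begin{proof}
\emph{Case} (A). Let $m(s)=\sum_j\sigma_{x_{n,j}}((-s,0))$. This function increases continuously from $0$ to $(1-\theta)n$. Put $d=\lceil(1-\theta)n\rceil$ and define $s_i$ by $m(s_i)=i$ for $0\le i<d$. Let $\pi_n$ be the multiple of $\prod_i(x+s_i)$ for which $e_n(b)=1$. By \eqref{Ksigma},
\[
(\log e_n)'(x)=\int_0^\infty\frac{\lceil m(s)\rceil-m(s)}{(x+s)^2}\,ds\in[0,1/x].
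\]
Thus $e_n$ is increasing and $x/b\le e_n\le1$. Helly's selection theorem gives the last assertion.

\emph{Case} (B). We use the following theorem of Gonchar and Rakhmanov \cite{GR}. Suppose that $\mu'>0$ a.e.\ and that $n^{-1}\log W_n\to g$ uniformly on $\Delta$. Then the normalized zero counting measures of the polynomials in \eqref{Tn} converge to the probability measure $\nu_*$ for which $2\int\log|x-y|\,d\nu_*(y)+g(x)$ attains its maximum over $\Delta$ at every point of the support of $\nu_*$.

Let $\nu_*$ be any limit point of $n^{-1}\sum_j\delta_{x_{n,j}}$. Along the corresponding subsequence the theorem applies with $g=\int K(\cdot,y)\,d\nu_*(y)$. Hence $\Pi_{\nu_*}$ is maximal on the support of $\nu_*$. Together with \eqref{EL}, this gives $\int\Pi_{\nu-\nu_*}\,d(\nu-\nu_*)\ge0$, and therefore $\nu_*=\nu$.

It follows that $\log W_n=2n\Re\gamma_n(e^{i\vartheta})$, where $\gamma_n\to\gamma$ locally uniformly in $|\zeta|<R_0$. Put $d=\lfloor(2-c)n\rfloor$. On the circle $|u|=R$, consider the measure with density $d+2n\Re u\gamma_n'(u)$ with respect to normalized arc length. It has mass $d$, and by \eqref{R} it is positive for large $n$. For $|\zeta|=1$, the integral of $\log|1-\zeta/u|$ against it equals $-n\Re(\gamma_n(\zeta)-\gamma_n(0))$.

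Cut the circle into $d$ arcs of unit mass, choose a point $u_i$ in each, and let $w_n(\zeta)=\prod_i(1-\zeta/u_i)$. The two distribution functions differ by at most $1$. Integrating by parts, we see that $\log|w_n|+n\Re(\gamma_n-\gamma_n(0))$ and its derivative are bounded on $|\zeta|=1$, uniformly in $n$. Now take for $\pi_n$ a suitable multiple of $|w_n(\zeta)|^2+|w_n(\bar\zeta)|^2$, and apply the Arzel\`a--Ascoli theorem.
\end{proof}

Let $\varphi_{n,k}$ be the orthonormal polynomial of degree $k$ for $W_n\mu$ on the unit circle, and let $\varphi^*_{n,k}$ be its reverse. Put
\[
Z_{n,k}:=|\varphi_{n,k}|^2W_n,\qquad B_{n,k}:=\zeta\varphi_{n,k}/\varphi_{n,k}^*,\qquad\alpha_{n,k}:=\int B_{n,k}Z_{n,k}\,d\mu .
\]
We use these standard facts \cite[Chapter 1 and Section 13.1]{Sim}.
\begin{itemize}
\item $\varphi_{n,k}^*$ has no zeros in the closed disk, so $B_{n,k}$ is a Blaschke product with $|B_{n,k}(\zeta)|\le|\zeta|$.
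\item $\alpha_{n,k}\in(-1,1)$, and $B_{n,k+1}=\zeta(B_{n,k}-\alpha_{n,k})/(1-\alpha_{n,k}B_{n,k})$.
\item $|\varphi_{n,k}|^{-2}\omega$ and $W_n\mu$ have the same trigonometric moments up to order $k$.
\item If we omit the index $k$ when $k=2n-1$, then
\begin{equation}\label{geron}
T_n(z)=\Big(\frac r\zeta\Big)^n\,\frac{\varphi_n^*(\zeta)}{\varphi_n^*(0)}\,(1+B_n(\zeta)).
\end{equation}
\end{itemize}
On the circle we have $|1+B_n|^2=2+2\Re B_n$. Hence \eqref{Tn} and \eqref{geron} give
\begin{equation}\label{TR}
\frac{T_nR_n}{h_n}=\frac{|1+B_n|^2\,Z_n}{2(1+\alpha_n)}\qquad\text{on }\Delta .
\end{equation}
Finally, let $I_n(z):=\int\log Z_n\,d\omega_z$.

\begin{prop}\label{propvar}
\emph{(a)} For large $n$ we have $I_n\ge-M\Lambda$. For each $z\in\CC\setminus\Delta$,
\[
\liminf_{n\to\infty}I_n(z)\ge-\int\log f\,d\omega_z .
\]
\emph{(b)} If $f>0$ a.e., then $fZ_n\to1$ in $L^1(\omega)$ and $Z_n\mu\to\omega$ in total variation. Moreover $\alpha_n\to0$, and $B_n\to0$ locally uniformly in the disk.

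\noindent\emph{(c)} If $f>0$ a.e., then $I_{n+1}-I_n\to0$ locally uniformly in $\CC\setminus\Delta$.
\end{prop}
\begin{proof}
Fix $j\ge1$ and write $Z=Z_{n,2n-j}$. By the moment property,
\begin{equation}\label{mom}
\int\frac{q\,e_n}{Z}\,d\omega=\int q\,e_n\,d\mu\qquad\text{for polynomials $q$ with }\deg q\le2n-j-\deg\pi_n .
\end{equation}
In proving the limit statements in (a) and (b) we may pass to a subsequence along which $e_n\to e$ pointwise. Then \eqref{mom} shows that $e_nZ^{-1}\omega\to e\mu$ weakly.

(a) Take $j=1$. For continuous $q>0$, Jensen's inequality gives
\[
I_n(z)\ge\int\log(qe_n)\,d\omega_z-\log\int\frac{q\,p_ze_n}{Z_n}\,d\omega .
\]
With $q=1$, the first claim follows from \eqref{mom}, \eqref{Lam} and the bound $e_n\ge e^{-ML}$. For general $q$, the right side tends to $\int\log(qe)\,d\omega_z-\log\int q\,p_ze\,d\mu$. The variational principle for the entropy \cite[Section 2.3]{Sim} says that, for a finite positive measure $\mu_1$,
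\[
\inf_q\Big(\log\int q\,d\mu_1-\int\log q\,d\omega_z\Big)=\int\log\frac{d\mu_{1,\mathrm{ac}}}{d\omega_z}\,d\omega_z .
\]
We apply it to $\mu_1=p_ze\mu$, for which the density on the right is $ef$. This proves (a).

(b) For continuous $q\ge0$, H\"older's inequality gives
\[
\int(qe_nf)^{1/4}d\omega\le\Big(\int\sqrt{fZ}\,d\omega\Big)^{1/2}\Big(\int\frac{qe_n}{Z}\,d\omega\Big)^{1/4}.
\]
Let $n\to\infty$. Then let $q$ tend in $L^1(e\mu)$ to the function that equals $1/(ef)$ a.e.\ and vanishes on a carrier of the singular part of $\mu$. In this limit $\int(qef)^{1/4}d\omega\to1$ and $\int qe\,d\mu\to1$. Hence $\liminf\int\sqrt{fZ}\,d\omega\ge1$.

On the other hand, $\int fZ\,d\omega\le\int Z\,d\mu=1$. So $\sqrt{fZ}\to1$ in $L^2(\omega)$, and both assertions about $Z$ follow for every fixed $j$. Since $\int B_{n,k}\,d\omega=0$, we also get $\alpha_{n,2n-j}\to0$ for every $j$. The recursion for $B_{n,k}$ now gives $|B_n(\zeta)|\le|\zeta|^j+o(1)$ on compact subsets of the disk, for every $j$.

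(c) By \eqref{geron},
\[
\Theta_n:=\frac{\varphi_{n+1}^*/\varphi_{n+1}^*(0)}{\varphi_n^*/\varphi_n^*(0)}=\frac{\zeta\,T_{n+1}}{r\,T_n}\cdot\frac{1+B_n}{1+B_{n+1}}.
\]
By interlacing, the imaginary parts of $T_{n+1}/T_n$ and $\zeta$ have opposite signs for nonreal $z$. For real $z$ the first factor on the right is positive. That factor therefore omits $(-\infty,0]$, and so $|\arg\Theta_n|\le2\pi$ in the disk. Since $\Theta_n(0)=1$, Parseval's identity gives $\|\log|\Theta_n|\|_{L^2(\omega)}\le2\pi$.

Together with \eqref{step}, this shows that $\log(Z_{n+1}/Z_n)$ is a constant plus a term that stays bounded in $L^2(\omega)$. By (b), $\log(Z_{n+1}/Z_n)\to0$ in measure. So the constants are bounded as well, and the convergence holds in $L^1(\omega)$.
\end{proof}

\section{The boundary value problem}

Let $\mathcal M$ consist of the real measures of total mass zero that are finite linear combinations of $\nu$ and of point masses in $(a,b)$. For $\xi\in\mathcal M$, put
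\[
U_\xi(z):=\int\log(z-y)\,d\xi(y),\qquad V_\xi(w):=\int\log(w-\chi(y))\,d\xi(y),\qquad\mathcal A\xi(z):=\int\Pi_\xi\,d\omega_z .
\]
We take the analytic branches of $U_\xi$ and $V_\xi$ that vanish at infinity. By \eqref{bal},
\begin{equation}\label{A}
\mathcal A\xi(z)=2\Re U_\xi(z)+\iint K(x,y)\,d\xi(y)\,d\omega_z(x).
\end{equation}
By \eqref{lambda} and \eqref{EL},
\begin{equation}\label{Amean}
\int\mathcal A\xi\,d\lambda=\int\Pi_\xi\,d\nu=\int\Pi_\nu\,d\xi=0 .
\end{equation}
The following result is a quantitative counterpart of the uniqueness lemma for $2I-T$ used in \cite{LG}.

\begin{prop}\label{propstab}
Let $\xi$ run through a sequence in $\mathcal M$ such that $\mathcal A\xi\to0$, both locally uniformly in $\CC\setminus\Delta$ and in $L^1(\lambda)$. Then $U_\xi\to0$ locally uniformly in $\CC\setminus\Delta$, and $V_\xi\to0$ locally uniformly in $\CC\setminus\chi(\Delta)$.
\end{prop}
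\begin{proof}
\emph{Case} (A). The function $v=\Re U_\xi$ is bounded on $(-\infty,0)$. By \eqref{Ksigma} and \eqref{A},
\[
\mathcal A\xi=2v-\mathcal Tv,\qquad\text{where}\quad\mathcal Tv(z):=\iint v(t)\,d\sigma_x(t)\,d\omega_z(x).
\]
Put $\lambda_0=\int\sigma_x\,d\omega(x)$. From \eqref{fix} we get
\[
\int\mathcal T|v|\,d\lambda_1=2\int|v|\,d\lambda_1-(1+\theta)\int|v|\,d\lambda_0 .
\]
Since $\mathcal T$ is positive, $2|v|-\mathcal T|v|\le|\mathcal A\xi|$. Integrating against $\lambda_1\le2\lambda$ yields
\begin{equation}\label{key}
(1+\theta)\int|v|\,d\lambda_0\le2\int|\mathcal A\xi|\,d\lambda\longrightarrow0 .
\end{equation}
Also $|\mathcal Tv(z)|\le\max p_z\int|v|\,d\lambda_0$. Hence $v\to0$ locally uniformly. Since $U_\xi(\infty)=0$, the same holds for $U_\xi$.

Next, integrate \eqref{cauchy} against the distribution function of $\xi$. This gives
\begin{equation}\label{V}
V_\xi(w)=\mathbf 1_{\{|\arg w|<\pi\theta\}}\,U_\xi(w^{1/\theta})-\int_0^\infty U_\xi(-s)\,\tau_w(s)\,ds,
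\end{equation}
where $U_\xi(-s)=v(-s)$. For $w$ in a compact set that avoids $0$ and the rays $\arg w=\pm\pi\theta$, we have $|\tau_w(s)|\le M\min(s^{\theta-1},s^{-\theta-1})$. The density of $\lambda_0$ at $-s$ is bounded below by a positive multiple of the same minimum. So \eqref{key} gives $V_\xi\to0$ on such sets.

Near a point $w_0\ne0$ of one of the rays, start from the side $|\arg w|>\pi\theta$ and indent the path in \eqref{V} around $s=|w_0|^{1/\theta}$. The resulting integral represents $V_\xi$ in a full neighborhood of $w_0$. It tends to $0$, because $U_\xi\to0$ uniformly on the indentation. The maximum principle takes care of $w=\infty$, and of $w=0$ when $a>0$.

\emph{Case} (B). Let $m_j=\int\cos j\vartheta\,d\xi$, and write $\mathcal A\xi=\sum_{i\ge0}\varepsilon_i\Re\zeta^i$. By \eqref{Kij} and \eqref{cheb},
\[
4m_i-i\sum_{j\ge1}K_{ij}m_j=-i\varepsilon_i,\qquad i\ge1 .
\]
Fix $\rho\in(1/R_0,1)$, and consider sequences with the norm $\sup_j\rho^j|m_j|/j$. On this space the left side is $4I$ minus a compact operator.

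A solution of the homogeneous system decays exponentially. It is therefore the moment sequence of a measure $\xi_*$ of mass zero with a bounded density with respect to $\omega$, and $\Pi_{\xi_*}$ is constant. Then $\int\Pi_{\xi_*}d\xi_*=0$, so $\xi_*=0$. By the Fredholm alternative the operator is invertible, and
\[
|m_j|\le M_\rho\,j\,\rho^{-j}\max_{|\zeta|=\rho}|\mathcal A\xi| .
\]
Here $\rho$ may be taken arbitrarily close to $1$. Hence $\int u\,d\xi\to0$ uniformly over any bounded family of functions $u$ analytic in a fixed neighborhood of $\Delta$. Both assertions follow.
\end{proof}

\section{Asymptotics of $h_n$, $T_n$ and $Q_n$}\label{secQ}

By the definition of $\xi_n$,
\[
e^{U_{\xi_n}}=T_n/F^n,\qquad e^{V_{\xi_n}}=Q_n/G^n,\qquad\Pi_{\xi_n}=\log(T_nR_n)-n\log C .
\]
Put
\[
\eta_n:=\log\frac{h_n}{2(1+\alpha_n)C^n},\qquad E_n(z):=I_n(z)+2\log|1+B_n(\zeta(z))| .
\]
The function $1+B_n$ has positive real part in the disk, so it is outer. Therefore \eqref{TR} and \eqref{Amean} give the exact identities
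\begin{equation}\label{main}
\mathcal A\xi_n=\eta_n+E_n,\qquad\qquad\eta_n=-\int E_n\,d\lambda .
\end{equation}
Since $1-|\zeta|\le|1+B_n|\le2$, we also have $|E_n-I_n|\le M\Lambda$.

\begin{prop}\label{propratio}
If $\mu'>0$ a.e., then $h_{n+1}/h_n\to C$. Moreover, $T_{n+1}/(T_nF)\to1$ and $Q_{n+1}/(Q_nG)\to1$ locally uniformly in $\CC\setminus\Delta$ and $\CC\setminus\chi(\Delta)$, respectively.
\end{prop}
\begin{proof}
Let $\xi=\xi_{n+1}-\xi_n$. By \eqref{A}, \eqref{step} and \eqref{Lam}, we have $|\mathcal A\xi|\le M\Lambda$. By \eqref{main} and Proposition \ref{propvar}(b),(c),
\[
\mathcal A\xi-(\eta_{n+1}-\eta_n)\to0\qquad\text{locally uniformly.}
\]
So $\eta_{n+1}-\eta_n$ is bounded. By dominated convergence and \eqref{Amean}, its only limit point is $0$. Since $\alpha_n\to0$, this proves $h_{n+1}/h_n\to C$. It also shows that $\mathcal A\xi\to0$ locally uniformly and in $L^1(\lambda)$, so Proposition \ref{propstab} applies.
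\end{proof}

\begin{prop}\label{propszego}
We have $h_n/C^n\to2\exp\int\log f\,d\nu$. If the integral is finite, then $T_n/F^n$ and $Q_n/G^n$ converge locally uniformly to analytic functions without zeros, which depend on $\mu$ only through $f$.
\end{prop}
\begin{proof}
By Jensen's inequality, $\int\log^+f\,d\omega_z\le M\Lambda(z)$. Hence $E(z):=-\int\log f\,d\omega_z$ satisfies $E\ge-M\Lambda$, and
\[
\int E\,d\lambda=-\int\log f\,d\nu\in(-\infty,+\infty].
\]
Suppose that this quantity is $+\infty$. Proposition \ref{propvar}(a) and Fatou's lemma give $\int I_n\,d\lambda\to+\infty$. By \eqref{main}, $\eta_n\to-\infty$, and so $h_n/C^n\le4e^{\eta_n}\to0$.

Suppose now that it is finite. In both cases $\nu$ dominates a positive multiple of $\omega$, so $\log f\in L^1(\omega)$, and in particular $f>0$ a.e. Jensen's inequality gives
\[
I_n(z)\le E(z)+\log\int p_z\,fZ_n\,d\omega .
\]
The last term is at most $M\Lambda(z)$, and it tends to $0$ by Proposition \ref{propvar}(b). Combining this with parts (a) and (b) of that proposition, we obtain
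\[
-M\Lambda\le E_n\le E+M\Lambda,\qquad E_n\to E\quad\text{pointwise}.
\]
The functions $E_n$ are harmonic and locally bounded, so the convergence is locally uniform. By dominated convergence it also holds in $L^1(\lambda)$. Now \eqref{main} gives $\eta_n\to\int\log f\,d\nu$, which is the first claim. It also gives, in both senses,
\begin{equation}\label{limA}
\mathcal A\xi_n(z)\longrightarrow\int\log f\,d(\nu-\omega_z).
\end{equation}
Apply Proposition \ref{propstab} to $\xi_n-\xi_m$ with $n,m\to\infty$. It shows that $U_{\xi_n}$ and $V_{\xi_n}$ are Cauchy sequences on compact sets. Applied to the difference of the measures $\xi_n$ for two measures $\mu$ with the same $f$, it shows that the limits agree.
\end{proof}

\section{The functions of second type and the polynomials $P_n$}\label{secP}

We begin with a concentration bound that holds for every $\chi$ and every $\mu$. Recall from \cite{Bor} that the ensemble is determinantal with kernel $\sum_{j<n}P_j(x)R_j(y)/h_j$. Let $H=(H_{jk})$ be the matrix in \eqref{rec}. For a polynomial $u$, the usual formula for the variance of a determinantal process reads
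\begin{equation}\label{var}
\Var X_u=\sum_{j<n\le k}u(H)_{jk}\,u(H)_{kj}.
\end{equation}
The sum is finite, because $H$ has only one nonzero diagonal above the main one.

\begin{lem}\label{lemconc}
If $u$ is real with Lipschitz constant $A$ on $\Delta$, then
\[
\Var X_u\le\tfrac14(b-a)^2A^2,\qquad\qquad\log\E_ne^{X_u}-\E_nX_u\le\tfrac18(b-a)^2A^2 .
\]
\end{lem}
\begin{proof}
Let $X=y_1+\dots+y_n$. By \eqref{var}, $\Var X=H_{n,n-1}$. By Lemma \ref{lemzeros}, $P_n/P_{n+1}$ is the Cauchy transform of a probability measure on $\Delta$. Expanding \eqref{rec} at infinity shows that the variance of this measure is $H_{n,n-1}$. Hence $\Var X\le(b-a)^2/4$.

The ordered points have a density with respect to $\mu^n$ proportional to
\[
\prod_{i<j}(y_j-y_i)_+\,(\chi(y_j)-\chi(y_i))_+ .
\]
Each factor is log-supermodular. For such a density, coordinatewise increasing functions have nonnegative covariance (the FKG inequality \cite{KR}). The functions $AX+X_u$ and $AX-X_u$ are increasing, so $\Var X_u\le A^2\Var X$. Finally,
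\begin{equation}\label{tilt}
\log\E_ne^{X_u}-\E_nX_u=\int_0^1(1-s)\Var_sX_u\,ds,
\end{equation}
where $\Var_s$ is the variance in the ensemble built from $e^{su}\mu$. The first bound applies to each $\Var_s$.
\end{proof}

Define the functions of second type by
\[
\Psi_n(z):=\frac1{h_n}\int\frac{R_n(x)\,d\mu(x)}{z-x}=z^{-n-1}\big(1+O(1/z)\big).
\]
Since $R_n$ is orthogonal to the polynomials of degree less than $n$,
\begin{equation}\label{second}
T_n\Psi_n=\frac1{h_n}\int\frac{T_nR_n\,d\mu}{z-x},\qquad\qquad P_n\Psi_n=\frac1{h_n}\int\frac{P_nR_n\,d\mu}{z-x}.
\end{equation}

\begin{prop}\label{propP}
If $\mu'>0$ a.e., then $H_{n,n-i}\to\beta_i$ for each $i\ge0$, and
\begin{equation}\label{PT}
\frac{P_n(z)}{T_n(z)}\longrightarrow\sqrt{(z-a)(z-b)}\;\frac{F'(z)}{F(z)}
\end{equation}
locally uniformly in $\CC\setminus\Delta$. The limit has no zeros.
\end{prop}
\begin{proof}
By Proposition \ref{propvar}(b), $B_n\to0$ weakly in $L^2(\omega)$, and then \eqref{TR} shows that $T_nR_n\mu/h_n\to\omega$ weakly. Hence, by \eqref{second},
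\begin{equation}\label{TPsi}
T_n(z)\Psi_n(z)\to\big((z-a)(z-b)\big)^{-1/2}.
\end{equation}
With Proposition \ref{propratio}, this gives $F\Psi_{n+1}/\Psi_n\to1$ uniformly near infinity.

By \eqref{bio}, $\sum_jP_j(x)\Psi_j(z)=1/(z-x)$ as formal series in $1/z$. Multiply by $z-x$ and compare the coefficients of $P_k(x)$. For $k\ge1$ we obtain
\[
z=\sum_{i\ge-1}H_{k+i,k}\,\frac{\Psi_{k+i}(z)}{\Psi_k(z)} .
\]
The quotient $\Psi_{k+i}/\Psi_k$ has leading term $z^{-i}$, and its Laurent coefficients converge to those of $F^{-i}$ as $k\to\infty$. Since $z=F+\sum_{i\ge0}\beta_iF^{-i}$, induction on $i$ gives $H_{k+i,k}\to\beta_i$.

By \eqref{second}, the coefficient of $z^{-m-1}$ in $P_n\Psi_n$ is $(H^m)_{nn}$. This is a fixed polynomial in entries of $H$ whose indices stay within bounded distance of $n$. It therefore converges to the constant term of $J(s)^m$, namely
\[
\frac1{2\pi i}\oint z^m\,\frac{F'(z)}{F(z)}\,dz=\int x^m\,d\nu .
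\]

It remains to see that the family $\{P_n\Psi_n\}$ is normal. Row operations in \eqref{Dn} give the Heine formulas
\[
P_{n+1}(z)=\E_{n+1}\prod_j(z-y_j),\qquad\qquad\Psi_n(z)=\E_{n+1}\prod_j(z-y_j)^{-1}.
\]
Let $\delta=\dist(z,\Delta)$. Lemma \ref{lemconc}, applied to $u(x)=\pm\log|z-x|$, yields
\[
|P_{n+1}(z)\Psi_n(z)|\le\exp\frac{(b-a)^2}{4\delta^2}.
\]
Interlacing gives $|P_n/P_{n+1}|\le1/\delta$. So $P_n\Psi_n$ is locally bounded, and it converges to $F'/F=\int(z-x)^{-1}d\nu(x)$, which has no zeros in $\mathbb C\setminus\Delta$. Division by \eqref{TPsi} proves \eqref{PT}.
\end{proof}

\noindent{\bf Proof of Theorems \ref{thratio} and \ref{thszego}.}
In case (B), and in case (A) with $\theta<1$, combine Propositions \ref{propratio}, \ref{propszego} and \ref{propP}. The value of $\kappa$ comes from $f=\pi\sqrt{(x-a)(b-x)}\,\mu'$.

Let $\theta>1$ in case (A), and apply duality. It transports $\nu$ and preserves $C$. The density of $\chi_*\mu$ at $x^\theta$ is $\mu'(x)/(\theta x^{\theta-1})$, and $\log x\in L^1(\nu)$, so only the constant $\kappa$ is affected. To get the limits of $H_{n,n-i}$, divide the recurrence in \eqref{rec} by $P_n$. Then use $P_{n-i}/P_n\to F^{-i}$ and induction on $i$, as above. \hfill$\Box$

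\begin{rmk}
The proof identifies the strong limits. In case {\rm(A)} with $\theta<1$, let $S=\lim T_n/F^n$. Then $S(\infty)=1$, and $v=\log|S|$ solves $2v-\mathcal Tv=\int\log f\,d(\nu-\omega_z)$ by \eqref{limA}. The limits of $P_n/F^n$ and $Q_n/G^n$ are obtained from $S$ through \eqref{PT} and \eqref{V}.
\end{rmk}

\noindent{\bf Proof of Corollary \ref{co01}.}
The constants $C$ and $\kappa$ do not depend on $\mu$, so we may take $\mu$ to be Lebesgue measure. Then $D_n$ is the Cauchy determinant with entries $1/(j+\theta k+1)$, and
\[
h_n=\frac{(n!)^2\,\Gamma(\theta n+1)\,\Gamma\big((n+1)/\theta\big)}{\Gamma\big((1+\theta)n+2\big)\,\Gamma\big(n+(n+1)/\theta\big)} .
\]
Stirling's formula gives $h_n\sim\kappa C^n$ with the stated constants. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thclt}.}
Let $u$ be a polynomial. By Theorem \ref{thratio}, $u(H)_{j,j+i}\to u_i$ as $j\to\infty$, for each $i\in\mathbb Z$. Hence \eqref{var} converges to $\sum_{i\ge1}i\,u_iu_{-i}$.

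By Lemma \ref{lemconc}, the seminorms $u\mapsto(\Var X_u)^{1/2}$ are bounded by $\frac12(b-a)\max|u'|$, uniformly in $n$ and $\mu$. Polynomials are dense in $C^1(\Delta)$. So $\Var X_u$ converges for every $u\in C^1(\Delta)$, and the limit $\Sigma(u)$ is the same for all measures with a.e.\ positive density.

Each measure $e^{su}\mu$ has this property. The stated limit now follows from \eqref{tilt} by dominated convergence. Applying it to the real multiples of $u$ gives convergence of the moment generating functions, and hence asymptotic normality. \hfill$\Box$

\end{document}
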